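\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathbb{B}_n}
\newcommand{\Sn}{\mathbb{S}_n}
\newcommand{\DD}{\widehat{\mathcal{D}}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Sharp atomic decomposition for Bergman spaces]{Sharp real-variable atomic decomposition for Bergman spaces with radial measures in the unit ball of $\mathbb{C}^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{{\it 2020 Mathematics Subject Classification:} 32A36, 32A50, 42B30.}
\thanks{{\it Key words:} Bergman space, atomic decomposition, Bergman projection, doubling weight, Carleson box.}

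\begin{abstract}
We determine the radial measures $\mu$ on the complex ball for which the Bergman space $\A^p_\mu$, $0<p\le1$, has a real-variable atomic decomposition. A decomposition into bounded atoms on nonisotropic cubes exists for every $\mu$. Atoms on Carleson boxes suffice if and only if $\mu$ satisfies the one-sided doubling condition. The Bergman projections of the box atoms with cancellation of order $N$ describe $\A^p_\mu$, with an equivalent quasi-norm, if and only if in addition $N>\min\{n,2\}(n+\beta_\mu)(1/p-1)$, where $\beta_\mu$ is the doubling index of $\mu$. The decomposition over boxes is explicit and depends on neither $p$ nor $\mu$.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of Coifman \cite{Co}, Hardy spaces have been studied by writing their elements as sums of localized functions with vanishing moments. On the unit ball $\B$ this was done for $0<p\le1$ by Garnett and Latter \cite{GL}. Bergman spaces have two kinds of decomposition. That of Coifman and Rochberg \cite{CR} uses kernel functions, while that of Coifman and Weiss \cite{CW} uses real-variable atoms. For the standard measures $dv_\alpha=c_\alpha(1-|z|^2)^\alpha dv$ and $p=1$, Chen and Ouyang \cite{CO1} obtained atoms on Carleson tubes, and they asked for the same when $p<1$ \cite[Remark 3.1]{CO2}. In \cite{CO3}, which is our starting point, they proved for $0<p\le1$ that each $f\in\A^p_\alpha$ can be written as $\sum\lambda_ja_j$ and as $\sum\lambda_jP_\alpha a_j$, with $\|f\|^p\approx\inf\sum|\lambda_j|^p$. There $P_\alpha$ is the Bergman projection, the atoms live on arbitrary nonisotropic balls, and their order of cancellation is
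\begin{equation}\label{eq:CO}
N>2\max\{n+1,\,n+1+\alpha\}\Big(\frac1p-1\Big).
\end{equation}

Much has since been learned about other radial weights. On the disc, decompositions into kernel functions are known for two-sided doubling weights \cite{PRS} and for weights of exponential type \cite{AP}. Pel\'aez and R\"atty\"a \cite{PR} showed that the projection induced by a weight in the one-sided doubling class $\DD$ is bounded on $L^p$, $1<p<\infty$. Li and Wang \cite{LW} proved the converse for $p\neq2$, as well as the weak type $(1,1)$ estimate. Sharp kernel bounds for this class are due to Pennanen, R\"atty\"a, Wang and Wu \cite{PRWW}, and its maximal functions and Carleson measures on $\B$ are studied in \cite{DLLS}. We know of no real-variable decomposition in this generality.

Here we settle the question for all radial measures, absolutely continuous or not. The representation $f=\sum\lambda_ja_j$ needs no hypothesis on $\mu$. The atoms can be placed on Carleson boxes exactly when $\mu\in\DD$, which in particular answers the question in \cite{CO2}. The full theorem for such atoms, with the projection and the equivalence of quasi-norms, holds exactly when
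\[
\mu\in\DD\quad\text{and}\quad N>\min\{n,2\}\,(n+\beta_\mu)\Big(\frac1p-1\Big).
\]
The index $\beta_\mu$ equals $1+\alpha$ for $v_\alpha$. We also find the exact additional condition required when atoms far from the boundary are admitted.

The construction uses no grand maximal function and no polynomial projections. We integrate $f$ along radii, differentiate along circles, and cut the integral along Lipschitz graphs. By the Cauchy--Riemann equations, each piece is controlled by the values of $f$ between and near two graphs. The idea of cutting a reproducing formula in this way is due to Calder\'on \cite{Ca} and Wilson \cite{Wi}, who used it for Hardy spaces on $\mathbb{R}^n$.

Section \ref{pre} fixes the setting, and Section \ref{max} contains the maximal inequality we need. In Section \ref{result} we define atoms, state the two main theorems, and prove the one about projections of atoms. The decomposition is carried out in Section \ref{dec}, which ends with an application to non-radial weights.

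Constants denoted by $C$, or implied by $\lesssim$ and $\approx$, may depend on $n,p,N$ and the measure. They never depend on the function, atom or cube under consideration. Standard facts about the ball are taken from \cite{Ru,Zhu}.

\section{Preliminaries and notation}\label{pre}

Let $\sigma$ be normalized surface measure on the unit sphere $\Sn$, and let $\one=(1,0,\dots,0)$. We fix $0<p\le1$ and an integer $N\ge1$, and put
\[
s=N\ \text{ if } n=1,\qquad s=N/2\ \text{ if } n\ge2.
\]
We also fix two smooth nonnegative functions on $\mathbb{R}$. The function $\kappa$ has integral $1$ and compact support in $(-\frac14,\frac14)$. The function $\vartheta$ equals $1$ on $(-\infty,\frac12]$ and $0$ on $[1,\infty)$.

\subsection{Bergman spaces}

Write $z=e^{-u}\zeta$ with $\zeta\in\Sn$ and $u=u(z)=\log(1/|z|)$. A \emph{radial measure} is a unitarily invariant Borel probability measure $\mu$ on $\B$ whose support is not compact. Thus $d\mu=d\omega(u)\,d\sigma(\zeta)$, where $\omega$ is a probability measure on $(0,\infty]$ and
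\[
W(t):=\omega((0,t))>0\qquad(t>0).
\]
Set $V(t)=t^nW(t)$, $\omega_0=1$, and $\omega_x=\int e^{-xu}\,d\omega(u)$ for $x>0$.

The space $\A^p_\mu$ consists of the holomorphic functions in $L^p_\mu$, whose quasi-norm we denote by $\|\cdot\|_{p,\mu}$. For holomorphic $f$ the means
\[
\M_f(u)=\int_{\Sn}|f(e^{-u}\zeta)|^p\,d\sigma(\zeta)
\]
are continuous and nonincreasing, so $W(t)\M_f(t)\le\|f\|^p_{p,\mu}$. Hence
\begin{equation}\label{eq:point}
\sup_{u(z)\ge t}|f(z)|\le C_t\|f\|_{p,\mu},
\end{equation}
and $\A^p_\mu$ is complete. The monomials form an orthogonal basis of $\A^2_\mu$, with
\begin{equation}\label{eq:mono}
\|z^J\|^2_{2,\mu}=\frac{(n-1)!\,J!}{(n-1+|J|)!}\,\omega_{2|J|}.
\end{equation}
The orthogonal projection of $L^2_\mu$ onto $\A^2_\mu$ is therefore
\[
P_\mu g(z)=\int_{\B}K(\langle z,w\rangle)g(w)\,d\mu(w),\qquad K(\lambda)=\sum_{m\ge0}\binom{m+n-1}{m}\frac{\lambda^m}{\omega_{2m}}.
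\]

We write $\mu\in\DD$ if $W(2t)\le CW(t)$ for all small $t$, or equivalently for all $t>0$. Since $u\approx1-|z|$ near the sphere, this is the condition of \cite{PR}. For such $\mu$ the index
\[
\beta_\mu=\inf\Big\{b\ge0:\ \sup_{0<t\le x\le1}\frac{t^b\,W(x)}{x^b\,W(t)}<\infty\Big\}
\]
is finite. The next lemma is well known; see \cite{LW,PR}.

\begin{lemma}\label{le:moments}
If $\mu\in\DD$, then $\omega_x\approx W(1/(1+x))$ for $x\ge0$. Conversely, if $\omega_m\le C\omega_{2m}$ for all large integers $m$, then $\mu\in\DD$.
\end{lemma}

\begin{proof}
The first assertion follows from
\[
e^{-1}W(1/x)\le\omega_x\le W(1/x)+\sum_{j\ge0}e^{-2^j}W(2^{j+1}/x),\qquad x\ge1.
\]
For the second, choose $A$ with $Ce^{-A}\le\frac12$. From $\omega_{2m}\le W(A/m)+e^{-A}\omega_m$ we get $\omega_{2m}\le2W(A/m)$. Hence $W(4A/m)\le e^{8A}\omega_{2m}\le2e^{8A}W(A/m)$. Every small $t$ lies in some interval $[A/m,2A/m]$, so $W(2t)\le2e^{8A}W(t)$.
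\end{proof}

\subsection{Cubes, boxes and tubes}

On $\Sn$ put $\rho(\zeta,\xi)=|1-\langle\zeta,\xi\rangle|$ and $B(\xi,t)=\{\zeta:\rho(\zeta,\xi)<t\}$. Then $\rho^{1/2}$ is a metric, and $\sigma(B(\xi,t))\approx t^n$ for $t\le2$ \cite[Section 5.1]{Ru}. Moreover $|\zeta-\xi|^2\le2\rho(\zeta,\xi)$, and $|\zeta-\xi|=\rho(\zeta,\xi)$ when $n=1$.

For $0<t\le\delta\le1$, the \emph{cube} with side $t$ and depth $\delta$ in the direction $\xi$ is
\[
Q=\{e^{-u}\zeta:\ \delta-t<u<\delta,\ \zeta\in B(\xi,t)\}.
\]
Cubes are product-shaped versions of the balls used in \cite{CO3}, away from the origin. When $\delta=t$ the cube is the \emph{Carleson box} $S(\xi,t)$, and $\mu(S(\xi,t))\approx V(t)$. The \emph{Carleson tubes} $T(\xi,t)=\{z\in\B:|1-\langle z,\xi\rangle|<t\}$ satisfy
\begin{equation}\label{eq:tube}
S(\xi,t/2)\subset T(\xi,t)\subset S(\xi,2t),\qquad t\le\tfrac12.
\end{equation}
If $\mu\in\DD$, it follows that $\mu(T(\xi,t))\lesssim V(t)$ for all $t>0$.

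\subsection{Coordinates on complex lines}

At a point $e^{-u+i\theta}\zeta$ let $X=-\partial/\partial u$ and $Y=-i\,\partial/\partial\theta$. On holomorphic functions both operators equal $\sum z_j\partial/\partial z_j$, and Cauchy's estimate gives
\begin{equation}\label{eq:cauchy}
|X^jY^lf(z)|\le C_{j,l}\,u(z)^{-j-l}\max_{|\lambda|\le u(z)/2}|f(e^\lambda z)|.
\end{equation}
Let
\[
\Pi(x)=\prod_{l=1-N}^{N-1}(x-l),\qquad L=\deg\Pi=2N-1.
\]
If $U$ is smooth on each circle $\{e^{i\theta}z\}$, then $b=\Pi(Y)U$ satisfies
\begin{equation}\label{eq:special}
\int_0^{2\pi}b(e^{i\theta}z)e^{-il\theta}\,d\theta=0\qquad(z\in\B,\ |l|<N).
\end{equation}
By integration over circles, a bounded Borel function with this property is orthogonal, on every sphere $|z|=r$, to all polynomials in $z,\bar z$ of degree less than $N$.

\begin{lemma}\label{le:partition}
For $0<t\le1$ there are points $\xi_i\in\Sn$ and Borel functions $\varphi_i$ on $\Sn$, smooth on each circle, such that $\sum_i\varphi_i=1$ and $|Y^l\varphi_i|\le C_lt^{-l}\chi_{B(\xi_i,t)}$ for $l\ge0$. For $A\ge1$, a ball $B(\xi,At)$ meets at most $CA^n$ of the balls $B(\xi_i,t)$.
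\end{lemma}

\begin{proof}
Take a maximal set with $\rho(\xi_i,\xi_j)\ge t/4$ for $i\ne j$, and split $\Sn$ into Borel sets $E_i\subset B(\xi_i,t/4)$. Put $\varphi_i(\zeta)=\int\chi_{E_i}(e^{ity}\zeta)\kappa(y)\,dy$. The last assertion holds because the balls $B(\xi_i,t/16)$ are disjoint.
\end{proof}

\section{Maximal functions}\label{max}

For $w=e^{-u}\xi$ with $u\le1$ write $S_w=S(\xi,u)$. Define
\[
f^\star(z)=\sup\{|f(w)|:\ u(w)\le1,\ z\in S_w\},
\]
where $\sup\emptyset=0$. The following lemma is a variant of the maximal estimates in \cite{DLLS}.

\begin{lemma}\label{le:max}
For holomorphic $f$ and $v>0$,
\[
\int_{\Sn}f^\star(e^{-v}\zeta)^p\,d\sigma(\zeta)\lesssim\M_f(v/2).
\]
If $\mu\in\DD$, then $\|f^\star\|_{p,\mu}\lesssim\|f\|_{p,\mu}$.
\end{lemma}

\begin{proof}
If $e^{-v}\zeta\in S_w$, then $w'=e^{v/2}w$ satisfies
\[
|1-\langle w',\zeta\rangle|<2u(w)\le4(1-|w'|^2).
\]
So $f^\star(e^{-v}\zeta)$ is at most the Kor\'anyi maximal function of $f(e^{-v/2}\,\cdot)$ at $\zeta$, with a fixed aperture. That maximal operator is bounded from $H^p$ to $L^p(\sigma)$ \cite[Theorem 5.6.5]{Ru}, which gives the first assertion. If $\{v\in(0,\infty):\M_f(v)>\lambda\}=(0,t)$, the corresponding set for $\M_f(v/2)$ is $(0,2t)$. The second assertion follows by integrating $W(2t)\le CW(t)$ in $\lambda$.
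\end{proof}

\section{Statement of main results}\label{result}

\begin{definition}\label{df:atom}
Let $Q$ be a cube with $\mu(Q)>0$. A Borel function $a$ is a $(p,N)_\mu$-atom on $Q$ if
\begin{enumerate}[{\rm (1)}]
\item $a$ vanishes outside $Q$;
\item $|a|\le\mu(Q)^{-1/p}$;
\item $\int a(z)\,\bar z^J\,d\mu(z)=0$ for $|J|<N$.
\end{enumerate}
We call $a$ a cube atom, and a box atom if $Q$ is a Carleson box. It is special if it satisfies \eqref{eq:special}. By convention, every Borel function with $|a|\le1$ is an atom of each of these kinds.
\end{definition}

Every atom has $\|a\|_{p,\mu}\le1$. Hence a series of atoms with $\ell^p$ coefficients converges unconditionally in $L^p_\mu$.

\begin{theorem}\label{th:proj}
Let $\mu$ be any radial measure, $0<p\le1$ and $N\ge1$.
\begin{enumerate}[{\rm (1)}]
\item The quantities $\|P_\mu a\|_{p,\mu}$ are bounded over all box atoms if and only if
\begin{equation}\label{eq:A}
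\mu\in\DD\quad\text{and}\quad s>(n+\beta_\mu)\Big(\frac1p-1\Big).
\end{equation}
\item They are bounded over all cube atoms if and only if \eqref{eq:A} holds and
\begin{equation}\label{eq:B}
\sup_{\mu(Q)>0}\Big(\frac t\delta\Big)^s\Big(\frac{V(\delta)}{\mu(Q)}\Big)^{\frac1p-1}<\infty,
\end{equation}
where $t$ and $\delta$ are the side and depth of the cube $Q$.
\end{enumerate}
\end{theorem}

Our principal result concerns representations
\begin{equation}\label{eq:rep}
f=\sum_j\lambda_ja_j\ \text{ in }L^p_\mu,\qquad\sum_j|\lambda_j|^p\lesssim\|f\|^p_{p,\mu}.
\end{equation}

\begin{theorem}\label{th:dec}
Let $\mu$ be any radial measure, $0<p\le1$ and $N\ge1$.
\begin{enumerate}[{\rm (1)}]
\item Every $f\in\A^p_\mu$ has a representation \eqref{eq:rep} with special cube atoms.
\item If $\mu\in\DD$, every $f\in\A^p_\mu$ has a representation \eqref{eq:rep} with special box atoms. The series is locally finite and equals $f$ everywhere, and its terms $\lambda_ja_j$ depend only on $f$ and $N$.
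\item If \eqref{eq:A} holds, the representation in {\rm(2)} also satisfies $f=\sum_j\lambda_jP_\mu a_j$, with unconditional convergence in $\A^p_\mu$.
\item If $\mu\notin\DD$, some $f\in\A^p_\mu$ is not a sum of box atoms with $\ell^p$ coefficients.
\end{enumerate}
Consequently, the equivalence
\begin{equation}\label{eq:equiv}
\|f\|^p_{p,\mu}\approx\inf\Big\{\sum_j|\lambda_j|^p:\ f=\sum_j\lambda_jP_\mu a_j\ \text{ in }\A^p_\mu\Big\},\qquad f\in\A^p_\mu,
\end{equation}
holds with box atoms if and only if \eqref{eq:A} holds. It holds with cube atoms if and only if both \eqref{eq:A} and \eqref{eq:B} hold.
\end{theorem}

\begin{remark}\rm
\begin{enumerate}[{\rm (i)}]
\item For $\mu\in\DD$, boxes may be replaced by tubes, by \eqref{eq:tube}. Assertion (4) is claimed for boxes only.
\item Let $\mu=v_\alpha$. Taylor's formula on the convex set $T(\xi,2t)$ shows that a special atom on $S(\xi,t)$ is a bounded multiple of a $(p,\infty,N)_\alpha$-atom in the sense of \cite{CO3}. So (2) and (3) contain the decomposition of that paper.
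\item For $v_\alpha$ we have $\beta_\mu=1+\alpha$ and $\mu(Q)\approx t^{n+1}\delta^\alpha$. Conditions \eqref{eq:A} and \eqref{eq:B} become, respectively,
\[
s>(n+1+\alpha)(1/p-1)\quad\text{and}\quad s\ge(n+1)(1/p-1).
\]
Thus the factor $2$ in \eqref{eq:CO} is needed precisely when $n\ge2$, and the entry $n+1$ is not needed for box atoms.
\end{enumerate}
\end{remark}

The rest of this section proves Theorem \ref{th:proj}. For weights, kernel estimates of the following kind are proved in \cite{PRWW,LW}. We include an argument that covers measures.

\begin{lemma}\label{le:kernel}
If $\mu\in\DD$, $|\lambda|<1$ and $d=|1-\lambda|$, then $|K^{(N)}(\lambda)|\lesssim d^{-N}/V(d)$.
\end{lemma}

\begin{proof}
We have $K^{(N)}(\lambda)=\sum_{m\ge0}g(m)\lambda^m$, where
\[
g(x)=\frac{(x+1)(x+2)\cdots(x+N+n-1)}{(n-1)!\,\omega_{2x+2N}}.
\]
By Lemma \ref{le:moments}, $|\partial_y^l\omega_y|\le C_ly^{-l}\omega_{y/2}\lesssim y^{-l}\omega_y$ for $y\ge2$. Therefore
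\[
|g^{(l)}(x)|\le C_l\frac{(1+x)^{N-1-l}}{V(1/(1+x))},\qquad x\ge0.
\]
The case $l=0$ gives $\sum_mg(m)\vartheta(dm)\lesssim d^{-N}/V(d)$. The function $g_1(x)=g(x)(1-\vartheta(dx))$, taken to be zero for $x\le1/(2d)$, satisfies the same derivative bounds. Fix $l>N+n+\beta_\mu$ and sum by parts $l$ times. This gives
\[
d^l\Big|\sum_mg_1(m)\lambda^m\Big|\le\int|g_1^{(l)}(x)|\,dx\lesssim\int_{1/(2d)}^\infty\frac{x^{N-1-l}}{V(1/x)}\,dx\lesssim\frac{d^{l-N}}{V(d)}.\qedhere
\]
\end{proof}

\begin{lemma}\label{le:exact}
Let $\mu\in\DD$, and let $Q$ be a cube of side $t$, depth $\delta$ and positive measure. Then the supremum of $\|P_\mu a\|^p_{p,\mu}$ over the atoms on $Q$ is comparable to
\[
\Sigma(Q)=\sum_{\substack{x=2^j\delta\le1\\ j\ge0}}\Big(\frac tx\Big)^{sp}\Big(\frac{V(x)}{\mu(Q)}\Big)^{1-p}.
\]
\end{lemma}

\begin{proof}
We may assume that $Q$ has direction $\one$. Put $I=(\delta-t,\delta)$ and write $z=(z_1,z')$.

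\emph{Upper bound.} Let $w_0=e^{t-\delta}\one$ and $D=D(z)=|1-\langle z,w_0\rangle|$. Then $D\ge(\delta-t)/2$ and $|1-z_1|\le2D$. In particular $|z'|^2\le4D$ and $\mu\{D<x\}\lesssim V(x)$. For $w\in Q$ we have $|w_1-e^{t-\delta}|\le2t$ and $|w'|^2\le2t$. Thus
\[
|\langle z,w-w_0\rangle|\le2t+\sqrt{8tD},
\]
and the square root is absent if $n=1$.

Suppose $D\ge64t$. Then $|\langle z,w-w_0\rangle|$ is at most $D/2$, and its $N$th power is at most $CD^N(t/D)^s$. The Taylor polynomial of $K$ of degree $N-1$ at $\langle z,w_0\rangle$, evaluated at $\langle z,w\rangle$, is a polynomial in $\bar w$ annihilated by $a$. Lemma \ref{le:kernel} therefore gives
\begin{equation}\label{eq:far}
|P_\mu a(z)|\lesssim\Big(\frac tD\Big)^s\frac{\|a\|_{1,\mu}}{V(D)}\qquad(D\ge64t).
\end{equation}
In this region $\delta/3\le D\le2$. Since $\|a\|_{1,\mu}\le\mu(Q)^{1-1/p}$, integration over the sets where $D\approx2^j\delta$ shows that the region contributes at most $C\Sigma(Q)$.

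The set $\{D<64t\}$ is empty unless $\delta<129t$, so assume the latter. The quadratic means of $F=P_\mu a$ are nonincreasing in $u$. Hence
\[
\int_{\{u\in I\}}|F|^2d\mu\le\frac{\omega(I)}{W(\delta)}\|F\|^2_{2,\mu}\approx\frac{\mu(Q)}{V(\delta)}\|F\|^2_{2,\mu}.
\]
Since $\|F\|^2_{2,\mu}=\int a\bar F\,d\mu$, the Cauchy--Schwarz inequality yields $\|F\|^2_{2,\mu}\lesssim\mu(Q)^{2-2/p}/V(\delta)$. By H\"older's inequality,
\[
\int_{\{D<64t\}}|F|^pd\mu\lesssim\|F\|^p_{2,\mu}V(\delta)^{1-p/2}\lesssim\Big(\frac{V(\delta)}{\mu(Q)}\Big)^{1-p}\lesssim\Sigma(Q).
\]

\emph{Lower bound.} If $n\ge2$, set
\[
b=t^{-s}w_2^N\chi_Q,\qquad\eta=|b|^2,\qquad Z=z_2^N,\qquad g_m=\|z_1^mz_2^N\|^{-2}_{2,\mu},
\]
and $\xi_x=\big(1-\frac x4,\sqrt{1-(1-\frac x4)^2},0,\dots,0\big)$ for $0<x\le1$. The second coordinate of $\xi_x$ is at least $\sqrt x/2$. So $|\zeta_2|\ge\sqrt t/4$ on $B(\xi_t,t/32)\subset B(\one,t)$.

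If $n=1$, set $\eta(e^{-u+i\theta})=\chi_I(u)\kappa(N\theta/t)$ for $|\theta|\le\pi$, $Z=1$, $\xi_x=1$, and
\[
b=t^NY(Y-1)\cdots(Y-N+1)\eta,\qquad g_m=\frac{m(m-1)\cdots(m-N+1)}{\omega_{2m}}.
\]

In both cases $|b|\lesssim\chi_Q$, $\eta\ge0$, $\int\eta\,d\mu\approx\mu(Q)$, and
\begin{equation}\label{eq:Pb}
P_\mu b(z)=t^sZ\sum_{m\ge0}g_mz_1^m\int\eta\,\bar w_1^m\,d\mu.
\end{equation}
For $n\ge2$ this follows from the invariance of $Q$ under rotations of $w_2,\dots,w_n$. For $n=1$ it follows by integration by parts. No term in \eqref{eq:Pb} has degree below $N$, so $a=c\mu(Q)^{-1/p}b$ is an atom on $Q$ for a suitable constant $c>0$.

By \eqref{eq:mono} and Lemma \ref{le:moments}, $g_m\lesssim m^{N-1}/V(1/m)$ for $m\ge1$, and the reverse inequality holds for $m\ge N$. The first coordinate $r$ of the point $e^{-x}\xi_x$ lies in $[e^{-2x},e^{-x}]$. Hence
\[
\sum_mg_mr^m\gtrsim\frac{x^{-N}}{V(x)},\qquad\sum_mmg_mr^m\lesssim\frac{x^{-N-1}}{V(x)}.
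\]
On $Q$ we have $|1-w_1|\le2\delta$, so $\operatorname{Re}\bar w_1^m\ge1-2m\delta$. Thus there is a constant $A$, which we take to be a power of $2$, such that
\[
|P_\mu b(e^{-x}\xi_x)|\gtrsim\Big(\frac tx\Big)^s\frac{\mu(Q)}{V(x)},\qquad A\delta\le x\le1.
\]
The same lower bound holds for $(P_\mu b)^\star$ on $S(\one,x/4)\subset S(\xi_x,x)$. For a small fixed $\varepsilon$, the sets $S(\one,x/4)\setminus S(\one,\varepsilon x)$ with $x=2^j\delta$ have measure comparable to $V(x)$ and bounded overlap. By Lemma \ref{le:max}, $C\|P_\mu a\|^p_{p,\mu}$ dominates the part of $\Sigma(Q)$ with $x\ge A\delta$. If $A\delta\le1$, the remaining terms are controlled by the one with $x=A\delta$, and we are done.

If $A\delta>1$, then $\Sigma(Q)\approx t^{sp}\mu(Q)^{p-1}$. The Taylor coefficient of degree $N$ in \eqref{eq:Pb} has modulus at least a constant times $t^s\mu(Q)$, so \eqref{eq:point} and Cauchy's estimate finish the proof.
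\end{proof}

\begin{proof}[Proof of Theorem \ref{th:proj}]
Atoms with $|a|\le1$ satisfy $\|P_\mu a\|_{p,\mu}\le\|P_\mu a\|_{2,\mu}\le1$ and can be ignored.

We first show that a uniform bound on box atoms forces $\mu\in\DD$. By the theorem of Ryll and Wojtaszczyk \cite{RW}, there are homogeneous holomorphic polynomials $R_m$ of each degree $m$ with $\max_{\Sn}|R_m|=1$ and $\int|R_m|^2d\sigma\ge c_n>0$. Then also $\int|R_m|^pd\sigma\ge c_n$. Let $m\ge2N$, $t=1/m$ and $g(e^{-u}\zeta)=\chi_{(0,t)}(u)R_m(\zeta)$. Since $Yg=mg$, Lemma \ref{le:partition} gives
\[
g=\sum_i\frac{\Pi(Y)(\varphi_ig)}{\Pi(m)}.
\]
There are at most $Ct^{-n}$ terms. Each satisfies \eqref{eq:special} and is bounded by $C\chi_{S(\xi_i,t)}$. Hence $\|P_\mu g\|^p_{p,\mu}\lesssim W(t)$. On the other hand,
\[
P_\mu g=\frac{\int_{(0,t)}e^{-mu}d\omega}{\omega_{2m}}\,R_m,\qquad\text{so}\qquad\|P_\mu g\|^p_{p,\mu}\gtrsim\frac{W(t)^p\,\omega_{pm}}{\omega_{2m}^p}.
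\]
As $W(t)\le e^2\omega_{2m}$, we obtain $\omega_m\le\omega_{pm}\lesssim\omega_{2m}^pW(t)^{1-p}\lesssim\omega_{2m}$. Lemma \ref{le:moments} gives $\mu\in\DD$.

Now let $\mu\in\DD$. Put $\phi(x)=x^{-sp}V(x)^{1-p}$, and let $H(\delta)$ be the sum of $\phi(2^j\delta)$ over $j\ge0$ with $2^j\delta\le1$. Then $\Sigma(Q)=t^{sp}\mu(Q)^{p-1}H(\delta)$. By Lemma \ref{le:exact}, the bound on box atoms is equivalent to $H\le C\phi$ on $(0,1]$. This inequality implies
\[
H(2\delta)=H(\delta)-\phi(\delta)\le(1-1/C)H(\delta),\qquad\delta\le\tfrac12.
\]
It is therefore equivalent to the existence of $\varepsilon>0$ such that $\phi(2^j\delta)\lesssim2^{-\varepsilon j}\phi(\delta)$ whenever $j\ge0$ and $2^j\delta\le1$. By the definition of $\beta_\mu$, that says exactly that $sp>(n+\beta_\mu)(1-p)$. This proves (1).

When \eqref{eq:A} holds we have $H\approx\phi$. Then $\Sigma(Q)^{1/p}$ is comparable to the expression in \eqref{eq:B}, which proves (2).
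\end{proof}

\section{Atomic decomposition}\label{dec}

No measure on the ball is used in Sections \ref{aux} and \ref{constr}. It enters only in Section \ref{proof}.

\subsection{Cutoff functions and an auxiliary operator}\label{aux}

The function
\[
G(x)=\frac{(2\sinh(x/2))^{L-1}}{(L-1)!}
\]
is a linear combination of the $e^{lx}$ with $|l|<N$, so $\Pi(d/dx)G=0$. Its derivatives at $0$ of order below $L-1$ vanish, and $G^{(L-1)}(0)=1$. Suppose that $g$ vanishes for $u\ge1$ and that all $X^jY^lg$ are continuous. Define
\[
\I g(z)=\int_0^\infty G(x)g(e^{-x}z)\,dx,\qquad\Lambda g=\Pi(Y)\I g.
\]
These operators commute with $Y$ and with dilations. Integration by parts gives $\I\,\Pi(X)g=g$, and so
\begin{equation}\label{eq:key}
\Lambda g=g+\I\big[(\Pi(Y)-\Pi(X))g\big].
\end{equation}
The function in brackets vanishes wherever $g$ is holomorphic.

A \emph{height} is a function $h:\Sn\to[0,1]$ with $|h(\zeta)-h(\zeta')|\le|\zeta-\zeta'|$. Suprema and minima of heights are heights. The basic examples are the tents
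\[
\Delta_{\xi,t}(\zeta)=\max\{t-\rho(\zeta,\xi),0\},\qquad0<t\le1.
\]
We smooth the characteristic function of the region under a height $h$ by setting
\[
\psi_h(e^{-u}\zeta)=\iint_{\{(x,y):\ (1+x)u<h(e^{iuy}\zeta)\}}\kappa(x)\kappa(y)\,dx\,dy.
\]
Equivalently,
\[
\psi_h(e^{-u+i\theta}\zeta)=\int_{\mathbb R}\int_0^{h(e^{i\theta'}\zeta)}\kappa\Big(\frac{v-u}u\Big)\kappa\Big(\frac{\theta'-\theta}u\Big)\frac{dv\,d\theta'}{u^2}.
\]
Hence $X^jY^l\psi_h$ is continuous and bounded by $C_{j,l}u^{-j-l}$, uniformly in $h$. The Lipschitz condition gives
\begin{equation}\label{eq:psi}
\psi_h(e^{-u}\zeta)=1\ \text{ if }u\le\tfrac23h(\zeta),\qquad\psi_h(e^{-u}\zeta)=0\ \text{ if }u\ge2h(\zeta).
\end{equation}

Let $0\le\tau'<\tau\le1/300$. A \emph{$[\tau',\tau]$-cutoff} is a smooth function $\gamma$ of $u>0$ that vanishes outside $[\tau',\tau]$ and satisfies
\[
|\gamma^{(l)}(u)|\le C_0u^{-l}\quad(0\le l\le L),\qquad\int_{\operatorname{supp}\gamma'}\frac{du}u\le C_0.
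\]
For all the cutoffs used below, $C_0$ depends only on $N$.

\begin{lemma}\label{le:piece}
Let $f$ be holomorphic, and let $\phi=\gamma\,(\psi_{h'}-\psi_h)$, where $\gamma$ is a cutoff and $h,h'$ are heights. Let $\xi\in\Sn$, $t\le\frac12$ and $M>0$. Suppose that at each point $z=e^{-u}\zeta$ with $\phi(z)\ne0$,
\[
u<2\Delta_{\xi,t}(\zeta)\quad\text{and}\quad\max_{|\lambda|\le u/2}|f(e^\lambda z)|\le M.
\]
Then $U=\I(\phi f)$ satisfies $|Y^lU|\lesssim Mt^{L-l}\chi_{S(\xi,2t)}$ for $0\le l\le L$.
\end{lemma}

\begin{proof}
The function $U$ vanishes on $\{u\ge2\Delta_{\xi,t}(\zeta)\}$. This set is the closure of its interior, so the derivatives of $U$ vanish there too. Its complement lies in $S(\xi,2t)$.

By \eqref{eq:cauchy}, we have $|X^jY^l(\phi f)|\lesssim Mu^{-j-l}$ for $j+l\le L$ on the set $\{\phi\ne0\}$. The bound extends to the closure by continuity, and it is trivial elsewhere. Also $|G(v-u)|\lesssim v^{L-1}$ for $0<u<v\le1$. Therefore
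\[
|Y^lU|\lesssim M\int_0^{2t}v^{L-1-l}\,dv\lesssim Mt^{L-l},\qquad l<L.
\]

For $l=L$ this integral diverges, and we use \eqref{eq:key} instead. By \eqref{eq:psi}, $\phi$ is constant near $e^{-v}\zeta$ unless $v$ belongs to
\[
E_\zeta=\operatorname{supp}\gamma'\cup\big[\tfrac23h(\zeta),2h(\zeta)\big]\cup\big[\tfrac23h'(\zeta),2h'(\zeta)\big].
\]
Consequently
\[
|\Pi(Y)U(e^{-u}\zeta)|\lesssim M+M\int_{E_\zeta}\frac{dv}v\le M(1+C_0+2\log3).
\]
Since $\Pi$ is monic of degree $L$, the bound for $Y^LU$ follows.
\end{proof}

\subsection{Construction of atoms}\label{constr}

\begin{lemma}\label{le:main}
Let $f\not\equiv0$ be holomorphic in $\B$, and let $\gamma$ be a $[\tau',\tau]$-cutoff. There are points $w_j=e^{-u_j}\xi_j$ with $\tau'/2\le u_j\le3\tau/2$, numbers $c_j>0$, and functions $U_j$, none depending on $p$, such that $\Lambda(\gamma f)=\sum_j\Pi(Y)U_j$. The sum is locally finite. With $t_j=200u_j$,
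\begin{gather}
|Y^lU_j|\lesssim c_jt_j^{L-l}\chi_{S(\xi_j,t_j)}\qquad(0\le l\le L),\label{eq:size}\\
\sum_jc_j^p\chi_{S_{w_j}}\lesssim(f^\star)^p,\label{eq:pack}\\
\sum_{u_j>v}c_j^pt_j^n\lesssim\M_f(v/2)\qquad(v>0).\label{eq:hardy}
\end{gather}
\end{lemma}

\begin{proof}
I. \emph{Level sets.} For $k\in\mathbb{Z}$ let
\[
E_k=\{w:\ \tau'/2\le u(w)\le3\tau/2,\ |f(w)|>2^k\},\qquad h_k=\sup_{e^{-u}\xi\in E_k}\Delta_{\xi,5u}.
\]
The heights $h_k$ decrease with $k$. They tend to $0$ uniformly, because $f$ is bounded on compact sets. The zeros of $f$ are nowhere dense, so there are finitely many points $e^{-u}\xi$ with $\tau<u<3\tau/2$ and $f(e^{-u}\xi)\ne0$ whose balls $B(\xi,\tau)$ cover $\Sn$. Hence $h_{k_0}\ge4\tau$ for some $k_0$, and then $\gamma\psi_{h_{k_0}}=\gamma$. From now on $k\ge k_0$.

II. \emph{Covering.} Apply Vitali's covering lemma in the metric $\rho^{1/2}$. It gives points $w_{k,i}=e^{-u_{k,i}}\xi_{k,i}\in E_k$, $i=1,2,\dots$, whose balls $B(\xi_{k,i},u_{k,i})$ are disjoint for fixed $k$. Moreover, for each $e^{-u}\xi\in E_k$, the ball $B(\xi,u)$ meets one of them with $u\le4u_{k,i}$. For that $i$ and $\zeta\in B(\xi,5u)$,
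\[
\rho(\zeta,\xi_{k,i})^{1/2}\le\sqrt{5u}+\sqrt u+\sqrt{u_{k,i}}<8\sqrt{u_{k,i}}.
\]
So the tent $\Delta_{k,i}:=\Delta_{\xi_{k,i},100u_{k,i}}$ is at least $36u_{k,i}\ge5u$ on $B(\xi,5u)$. It follows that $h_k\le\sup_i\Delta_{k,i}$.

Given $\varepsilon>0$, only finitely many sets $E_k$ meet $\{u\ge\varepsilon\}$. By disjointness, only finitely many pairs $(k,i)$ have $u_{k,i}\ge\varepsilon$.

III. \emph{The pieces.} Define
\[
h_{k,0}=h_{k+1},\qquad h_{k,i}=\max\big\{h_{k,i-1},\ \min\{h_k,\Delta_{k,i}\}\big\}.
\]
These heights increase to $h_k$. Put
\[
\phi_{k,i}=\gamma\,(\psi_{h_{k,i}}-\psi_{h_{k,i-1}}),\qquad U_{k,i}=\I(\phi_{k,i}f),\qquad c_{k,i}=2^k.
\]
By monotone convergence $\sum_i\phi_{k,i}=\gamma(\psi_{h_k}-\psi_{h_{k+1}})$, and hence $\sum_{k,i}\phi_{k,i}=\gamma$.

IV. \emph{Support and size.} Let $\phi_{k,i}(z)\ne0$, where $z=e^{-u}\zeta$. Then $\tau'\le u\le\tau$, and there are $x,y\in(-\frac14,\frac14)$ such that $\zeta'=e^{iuy}\zeta$ satisfies
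\[
h_{k+1}(\zeta')\le h_{k,i-1}(\zeta')\le(1+x)u<h_{k,i}(\zeta')\le\Delta_{k,i}(\zeta').
\]
The last inequality holds because $h_{k,i}(\zeta')\ne h_{k,i-1}(\zeta')$. Since $|\zeta-\zeta'|\le u/4$, we get
\[
u<2\Delta_{k,i}(\zeta)\quad\text{and}\quad h_{k+1}(\zeta)\le3u/2.
\]
Let $w=e^\lambda z$ with $|\lambda|\le u/2$. If $w$ were in $E_{k+1}$, its tent would give $h_{k+1}(\zeta)\ge5u/2-u/2=2u$, which is false. As $\tau'/2\le u(w)\le3\tau/2$, we conclude that $|f(w)|\le2^{k+1}$. Lemma \ref{le:piece} now gives \eqref{eq:size}.

By the end of Step II, the sums $\sum\phi_{k,i}$ and $\sum U_{k,i}$ are locally finite. The value $\Lambda g(z)$ involves only the values of $g$ on $\{|w|\le|z|\}$. So $\Lambda$ may be applied term by term to $\gamma f=\sum\phi_{k,i}f$.

V. \emph{Coefficients.} For fixed $k$ the boxes $S_{w_{k,i}}$ are disjoint and lie in $\{f^\star>2^k\}$. Summing a geometric series in $k$ gives \eqref{eq:pack}. Integrating \eqref{eq:pack} over the sphere $|z|=e^{-v}$ and using Lemma \ref{le:max} gives \eqref{eq:hardy}.
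\end{proof}

Let $\gamma_0(u)=\vartheta(300u)$ and $b_0=f-\Lambda(\gamma_0f)$. Since $\gamma_0=1$ for $u\le1/600$, formulas \eqref{eq:key} and \eqref{eq:cauchy} show that
\begin{equation}\label{eq:b0}
\sup_{\B}|b_0|\lesssim\sup_{u(z)\ge1/1200}|f(z)|.
\end{equation}
Lemma \ref{le:main}, applied with $\gamma_0$, now gives the locally finite decomposition
\begin{equation}\label{eq:univ}
f=b_0+\sum_{j\ge1}b_j,\qquad b_j=\Pi(Y)U_j.
\end{equation}
Each $b_j$ with $j\ge1$ satisfies \eqref{eq:special} and $|b_j|\lesssim c_j\chi_{S(\xi_j,t_j)}$.

\subsection{Proof of Theorem \ref{th:dec}}\label{proof}

In (1)--(3) we may assume that $f\not\equiv0$.

\medskip
\emph{Proof of {\rm(2)}.} In \eqref{eq:univ} write $b_j=\lambda_ja_j$, where $\lambda_0=C\|f\|_{p,\mu}$ and $\lambda_j=Cc_j\mu(S(\xi_j,t_j))^{1/p}$ for $j\ge1$. By \eqref{eq:point}, \eqref{eq:b0} and \eqref{eq:size}, the $a_j$ are special box atoms if $C$ is large. The doubling condition, \eqref{eq:pack} and Lemma \ref{le:max} give
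\[
\sum_{j\ge1}\lambda_j^p\lesssim\sum_{j\ge1}c_j^p\mu(S_{w_j})\lesssim\|f^\star\|^p_{p,\mu}\lesssim\|f\|^p_{p,\mu}.
\]

\medskip
\emph{Proof of {\rm(3)}.} By Theorem \ref{th:proj}, the series $\sum_jP_\mu b_j$ converges unconditionally in $\A^p_\mu$, and hence locally uniformly. We compute the Taylor coefficients of its sum.

Fix a multi-index $J$ and let $j\ge1$. On $B(\xi_j,t_j)$ the function $\bar\zeta^J$ differs by at most $C_Jt_j^s$ from its Taylor polynomial of degree $N-1$ at $\xi_j$. The function $b_j$ annihilates that polynomial on each sphere. Also $t^s\lesssim V(t)^{1/p-1}$ for $t\le1$, by \eqref{eq:A}. Thus
\[
\int\Big|\int_{\Sn}b_j(e^{-u}\zeta)\bar\zeta^J\,d\sigma\Big|\,d\omega(u)\lesssim C_Jc_jt_j^sV(t_j)\lesssim C_J\lambda_j.
\]
The right side is summable in $j$, and \eqref{eq:univ} is a finite sum on each sphere. Fubini's theorem therefore gives
\[
\sum_j\int(P_\mu b_j)\bar z^J\,d\mu=\sum_j\int b_j\bar z^J\,d\mu=\int\Big(\int_{\Sn}(f\bar z^J)(e^{-u}\zeta)\,d\sigma\Big)d\omega(u).
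\]
The last expression is $\|z^J\|^2_{2,\mu}$ times the $J$th Taylor coefficient of $f$. So $\sum_jP_\mu b_j=f$.

\medskip
\emph{Proof of {\rm(1)}.} We divide the ball into shells across which $W$ is halved, a familiar device for radial weights (cf.\ \cite{PR}). Let $d_0=1/4800$, and for $k\ge1$ let $d_k=\sup\{t:W(t)\le2^{-k}W(d_0)\}$. Then $0<d_k\le d_{k-1}$, $d_k\to0$, and
\[
W(d_k)\le2^{-k}W(d_0)\le\omega((0,d_k]).
\]
If $k_1$ is the first index with $\M_f(d_{k_1})>\lambda$, then $\sum_{k\ge k_1}2^{-k}W(d_0)\le2\,\omega\{\M_f>\lambda\}$. Integration in $\lambda$ yields
\begin{equation}\label{eq:shell}
\sum_{k\ge1}W(d_{k-1})\M_f(d_k)\le4\|f\|^p_{p,\mu}.
\end{equation}
Put $\gamma_k(u)=\vartheta(u/(16d_k))$, which agrees with the earlier $\gamma_0$. Telescoping on each shell gives
\[
f=b_0+\chi_{\{u\ge d_0\}}(f-b_0)+\sum_{k\ge1}(F_k+F_k'),
\]
where
\[
F_k=\chi_{\{u<d_k\}}\Lambda\big((\gamma_{k-1}-\gamma_k)f\big),\qquad F_k'=\chi_{\{d_k\le u<d_{k-1}\}}\Lambda(\gamma_{k-1}f).
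\]
The first two terms are bounded by $C\|f\|_{p,\mu}$, so together they form a multiple of one atom.

For $F_k$, apply Lemma \ref{le:main} with the $[8d_k,16d_{k-1}]$-cutoff $\gamma_{k-1}-\gamma_k$. All $u_j$ are at least $4d_k$, and we take $v=2d_k$ in \eqref{eq:hardy}.

For $F_k'$, choose $0<d<d_k$ with $\M_f(d)\le2\M_f(d_k)$. Apply the lemma to $f(e^{-d}\,\cdot)$ and the $[0,16d_{k-1}]$-cutoff $\gamma_{k-1}(\,\cdot+d)$, and let $v\to0$ in \eqref{eq:hardy}. Dilating back decomposes $\Lambda(\gamma_{k-1}f)$ on $\{u>d\}$. The $j$th piece vanishes unless $d<u<d+t_j$.

Radial characteristic functions commute with $Y$. So each of $F_k$ and $F_k'$ is a sum $\sum_j\Pi(Y)U_j$ with
\[
|Y^lU_j|\lesssim c_jt_j^{L-l},\qquad t_j\le4800d_{k-1},\qquad\sum_jc_j^pt_j^n\lesssim\M_f(d_k).
\]
Here $Y^lU_j(e^{-u}\zeta)$ vanishes unless $\zeta\in B(\xi_j,t_j)$ and $u\in I_j$, where $I_j$ is an open subinterval of $(0,d_{k-1})$ of length at most $t_j':=\min\{t_j,d_{k-1}\}$.

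Use Lemma \ref{le:partition} at the scale $t_j'\approx t_j$ to split $\Pi(Y)U_j$ into boundedly many functions $\Pi(Y)(\varphi_iU_j)$. Each satisfies \eqref{eq:special}, is bounded by $Cc_j$, and vanishes outside a cube of side $t_j'$ contained in $\{u<d_{k-1}\}$. That cube has measure at most $Ct_j^nW(d_{k-1})$. Discard the cubes of measure zero and normalize the remaining functions to be atoms. The $p$th powers of the coefficients for $F_k$ and $F_k'$ add up to at most $CW(d_{k-1})\M_f(d_k)$. Now \eqref{eq:shell} gives \eqref{eq:rep}.

\medskip
\emph{Proof of {\rm(4)}.} Suppose that every $f\in\A^p_\mu$ is a sum of box atoms with $\ell^p$ coefficients. We show that $\mu\in\DD$. Put
\[
\mathcal{N}(g)=\int_{(0,1)}u^n\operatorname*{ess\,sup}_{\zeta\in\Sn}|g(e^{-u}\zeta)|^p\,d\omega(u).
\]
Every box atom has $\mathcal{N}(a)\lesssim1$, so $\mathcal{N}$ is finite on $\A^p_\mu$. It is subadditive and $p$-homogeneous. It is also lower semicontinuous on $\A^p_\mu$, by \eqref{eq:point} and Fatou's lemma. Baire's theorem gives $\mathcal{N}(f)\lesssim\|f\|^p_{p,\mu}$. Using \eqref{eq:point} and the Schwarz lemma for $u\ge1$, we obtain
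\begin{equation}\label{eq:HL}
\int_{(0,\infty)}u^n|f(e^{-u}\one)|^p\,d\omega(u)\lesssim\|f\|^p_{p,\mu}\qquad\text{if }f(0)=0.
\end{equation}

For $x>0$ let
\[
\bar u(x)=-\frac d{dx}\log\omega_x=\frac1{\omega_x}\int ue^{-xu}\,d\omega(u).
\]
This function is positive and nonincreasing. It tends to $0$, since $\omega_x\ge e^{-xt}W(t)$ for every $t>0$. Fix an integer $l>n/p$. We claim that, for a large enough constant $A\ge4l$,
\begin{equation}\label{eq:drop}
\bar u\big(x+A/\bar u(x)\big)\le(1-1/A)\,\bar u(x)\qquad\text{whenever }\bar u(x)\le1.
\end{equation}
To prove this, we test \eqref{eq:HL} on a block of frequencies where $\log\omega_x$ is nearly affine. Related blocks are used by Lusky \cite{Lu}.

Suppose that \eqref{eq:drop} fails at $x$. Put $d=\bar u(x)$, $R=A/d$ and $\Omega=e^{dx}\omega_x$. For $x\le y\le x+R$ we have $0\le d-\bar u(y)\le1/R$. Hence
\begin{equation}\label{eq:flat}
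\Omega\le e^{dy}\omega_y\le e\Omega\quad\text{and}\quad\bar u(y)\ge d/2\qquad(x\le y\le x+R).
\end{equation}
Let $m=\lceil x/p\rceil$, $M=\lfloor R/(2l)\rfloor$, and
\[
g(\lambda)=\lambda^m\Big(\frac{1+\lambda+\dots+\lambda^{M-1}}M\Big)^l,\qquad f(z)=g(e^dz_1).
\]
The coefficients of $g$ are nonnegative and add up to $1$. Each exponent $j$ occurring in $g$ satisfies $x\le pj\le x+R$. On the closed unit disc, $|g(\lambda)|\le\min\{1,2/(M|1-\lambda|)\}^l$. Since $lp>n$, this gives $\M_f(d)\lesssim M^{-n}$.

For each $\zeta\in\Sn$, both $\lambda^{-m}g(\lambda\zeta_1)$ and $\lambda^{\deg g}g(\zeta_1/\lambda)$ are polynomials in $\lambda$. The monotonicity of their integral means yields
\[
\M_f(u)\le\max\{e^{x(d-u)},e^{(x+R)(d-u)}\}\,\M_f(d).
\]
By \eqref{eq:flat}, it follows that $\|f\|^p_{p,\mu}\lesssim\Omega M^{-n}$.

In the other direction, Jensen's inequality gives $f(e^{-u}\one)^p\ge e^{y(d-u)}$, where $y=pg'(1)\in[x,x+R]$. A second use of Jensen's inequality gives
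\[
\int_{(0,\infty)}u^nf(e^{-u}\one)^p\,d\omega(u)\ge e^{dy}\omega_y\,\bar u(y)^n\ge\Omega\,(d/2)^n.
\]
Thus \eqref{eq:HL} forces $dM\le C$, with $C$ independent of $x$ and $A$. But $dM\ge A/(4l)$. This proves \eqref{eq:drop} for large $A$.

Choose $x_0$ with $\bar u(x_0)\le1$, and define $x_{k+1}=x_k+A/\bar u(x_k)$. Then $x_k\to\infty$. For $x_k\le x\le x_{k+1}$, \eqref{eq:drop} gives
\[
x\bar u(x)\le x_{k+1}\bar u(x_k)\le x_0+A\sum_{j\le k}\frac{\bar u(x_k)}{\bar u(x_j)}\le x_0+A^2.
\]
Hence $\log(\omega_x/\omega_{2x})\le x\bar u(x)\le C$ for $x\ge x_0$, and Lemma \ref{le:moments} shows that $\mu\in\DD$.

\medskip
\emph{Proof of the final assertion.} If \eqref{eq:equiv} holds, take $f=P_\mu a$ to see that $P_\mu$ is uniformly bounded on the atoms in question. Theorem \ref{th:proj} then gives the stated conditions. Conversely, under those conditions Theorem \ref{th:proj} gives the inequality $\lesssim$ in \eqref{eq:equiv}. Assertions (2) and (3) give the inequality $\gtrsim$, since box atoms are cube atoms. \hfill$\Box$

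\subsection{The case of B\'ekoll\'e--Bonami weights}

Because \eqref{eq:univ} involves no measure, it also applies to weights that are not radial. In this setting we prove only a sufficient condition on $N$.

Let $\alpha>-1$, $1<q<\infty$ and $d\nu=\mathsf{w}\,dv_\alpha$. The weight $\mathsf{w}>0$ belongs to $B_q$ if
\[
\nu(T)\Big(\int_T\mathsf{w}^{-1/(q-1)}\,dv_\alpha\Big)^{q-1}\le Cv_\alpha(T)^q
\]
for all tubes $T$, including $\B$. B\'ekoll\'e \cite{Be} proved that in this case $P_\alpha$ is bounded on $L^q(\nu)$, and so is the operator $P_\alpha^+$ with kernel $|1-\langle z,w\rangle|^{-n-1-\alpha}$. Define \emph{$\nu$-atoms} on boxes as in Definition \ref{df:atom}, using $\nu$ in condition (2) and $v_\alpha$ in condition (3).

\begin{theorem}
Let $\mathsf{w}\in B_q$, $0<p\le1$ and $s>(n+1+\alpha)(q/p-1)$. Then $\|P_\alpha a\|_{p,\nu}\lesssim1$ for all $\nu$-atoms. Every holomorphic $f\in L^p(\nu)$ satisfies
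\[
f=\sum_j\lambda_ja_j=\sum_j\lambda_jP_\alpha a_j\ \text{ in }L^p(\nu),\qquad\sum_j|\lambda_j|^p\approx\|f\|^p_{p,\nu},
\]
with special $\nu$-atoms $a_j$.
\end{theorem}

\begin{proof}
Put $n_\alpha=n+1+\alpha$. H\"older's inequality and the $B_q$ condition give
\begin{equation}\label{eq:Bq}
\nu(E)\gtrsim\big(v_\alpha(E)/v_\alpha(T)\big)^q\,\nu(T)\qquad(E\subset T).
\end{equation}
They also give $\|f\|_{p/q,v_\alpha}\lesssim\|f\|_{p,\nu}$, so \eqref{eq:point} holds for $\nu$. The sub-mean value inequality on Bergman balls \cite[Lemma 2.24]{Zhu} shows that $|f(w)|^{p/q}\lesssim P^+_\alpha(|f|^{p/q})(z)$ for $z\in S_w$. Hence $\|f^\star\|_{p,\nu}\lesssim\|f\|_{p,\nu}$. With \eqref{eq:Bq} in place of doubling, the proof of Theorem \ref{th:dec}(2) turns \eqref{eq:univ} into $f=\sum\lambda_ja_j$ with $\sum|\lambda_j|^p\lesssim\|f\|^p_{p,\nu}$. The reverse inequality holds because $\|a_j\|_{p,\nu}\lesssim1$.

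Let $a$ be a $\nu$-atom on $S=S(\xi,t)$. H\"older's inequality, the $L^q(\nu)$ bound and \eqref{eq:Bq} give $\int_{T(\xi,64t)}|P_\alpha a|^pd\nu\lesssim1$. Atoms with $|a|\le1$ are handled in the same way on the whole ball. Outside $T(\xi,64t)$, \eqref{eq:far} gives
\[
|P_\alpha a(z)|\lesssim\nu(S)^{-1/p}\Big(\frac t{|1-\langle z,\xi\rangle|}\Big)^{s+n_\alpha}.
\]
By \eqref{eq:Bq}, this region contributes at most $C\sum_{j\ge0}2^{j(qn_\alpha-p(s+n_\alpha))}$, which is finite. Finally, $t^{s+n_\alpha}\le t^{qn_\alpha/p}\lesssim\nu(S)^{1/p}$. So the proof of Theorem \ref{th:dec}(3), with $\mu=v_\alpha$, shows that $\sum\lambda_jP_\alpha a_j$ has the same Taylor coefficients as $f$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AP} H. Arroussi and J. Pau, \emph{Atomic decomposition for Bergman spaces with exponential type weights}, arXiv:1405.0578.

\bibitem{Be} D. B\'ekoll\'e, \emph{In\'egalit\'e \`a poids pour le projecteur de Bergman dans la boule unit\'e de $\mathbb{C}^n$}, Studia Math. \textbf{71} (1981/82), 305--323.

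\bibitem{Ca} A. P. Calder\'on, \emph{An atomic decomposition of distributions in parabolic $H^p$ spaces}, Adv. Math. \textbf{25} (1977), 216--225.

\bibitem{CO1} Z. Chen and W. Ouyang, \emph{Maximal and area integral characterizations of Bergman spaces in the unit ball of $\mathbb{C}^n$}, arXiv:1005.2936.

\bibitem{CO2} Z. Chen and W. Ouyang, \emph{Real-variable characterizations of Bergman spaces}, arXiv:1104.3960.

\bibitem{CO3} Z. Chen and W. Ouyang, \emph{Atomic decomposition of real-variable type for Bergman spaces in the unit ball of $\mathbb{C}^n$}, arXiv:1303.2182.

\bibitem{Co} R. R. Coifman, \emph{A real variable characterization of $H^p$}, Studia Math. \textbf{51} (1974), 269--274.

\bibitem{CR} R. R. Coifman and R. Rochberg, \emph{Representation theorems for holomorphic and harmonic functions in $L^p$}, Ast\'erisque \textbf{77} (1980), 11--66.

\bibitem{CW} R. R. Coifman and G. Weiss, \emph{Extensions of Hardy spaces and their use in analysis}, Bull. Amer. Math. Soc. \textbf{83} (1977), 569--645.

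\bibitem{DLLS} J. Du, S. Li, X. Liu and Y. Shi, \emph{Weighted Bergman spaces induced by doubling weights in the unit ball of $\mathbb{C}^n$}, arXiv:1903.03748.

\bibitem{GL} J. B. Garnett and R. H. Latter, \emph{The atomic decomposition for Hardy spaces in several complex variables}, Duke Math. J. \textbf{45} (1978), 815--845.

\bibitem{LW} Y. Li and Z. Wang, \emph{Strong and weak-type estimates for radial weighted Bergman projections}, arXiv:2607.10742.

\bibitem{Lu} W. Lusky, \emph{On the isomorphism classes of weighted spaces of harmonic and holomorphic functions}, Studia Math. \textbf{175} (2006), 19--45.

\bibitem{PR} J. \'A. Pel\'aez and J. R\"atty\"a, \emph{Bergman projection induced by radial weight}, Adv. Math. \textbf{391} (2021), 107950.

\bibitem{PRS} J. \'A. Pel\'aez, J. R\"atty\"a and K. Sierra, \emph{Atomic decomposition and Carleson measures for weighted mixed norm spaces}, arXiv:1709.07239.

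\bibitem{PRWW} A. Pennanen, J. R\"atty\"a, S. Wang and F. Wu, \emph{Optimal off-diagonal upper estimates for Bergman reproducing kernels}, arXiv:2607.19959.

\bibitem{Ru} W. Rudin, \emph{Function Theory in the Unit Ball of $\mathbb{C}^n$}, Springer, New York, 1980.

\bibitem{RW} J. Ryll and P. Wojtaszczyk, \emph{On homogeneous polynomials on a complex ball}, Trans. Amer. Math. Soc. \textbf{276} (1983), 107--116.

\bibitem{Wi} J. M. Wilson, \emph{On the atomic decomposition for Hardy spaces}, Pacific J. Math. \textbf{116} (1985), 201--207.

\bibitem{Zhu} K. Zhu, \emph{Spaces of Holomorphic Functions in the Unit Ball}, Springer, New York, 2005.

\end{thebibliography}

\end{document}
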